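\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\def\r{\mathbb R}
\def\c{\mathbb C}
\def\i{{\mathrm i}}
\def\d{\mathrm d}
\def\k{{\boldsymbol k}}
\newcommand{\z}{\mathbb Z}
\DeclareMathOperator{\Wr}{Wr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{An elementary classification of the solvable rational extensions of the Ornstein--Uhlenbeck process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuznetsov and Yuan proved that the nontrivial rational extensions of the Ornstein--Uhlenbeck process that are solvable by polynomials are indexed by Krein--Adler sequences. Their argument rests on the theory of monodromy-free Schr\"odinger operators. We give a short, self-contained proof that needs no analysis at the complex poles of the drift. The main observation is that the linear map sending the Hermite polynomials to the given eigenfunctions is a differential operator of finite order, as one sees by counting degrees.
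\end{abstract}

\section{Introduction and main results}

The Ornstein--Uhlenbeck (OU) process \cite{UO} is the diffusion with generator $\frac12\partial^2-x\partial$, where $\partial=\d/\d x$. Much of its usefulness comes from the fact that this generator is diagonalized by the Hermite polynomials $H_n$. Kuznetsov and Yuan \cite{KY} recently determined all rational perturbations of the drift that keep a property of this kind. The purpose of this paper is to prove their classification by elementary means.

Let $R\in\r(x)$ have no real poles and vanish at infinity. The diffusion
\[
\d X_t=-(X_t+R(X_t))\,\d t+\d W_t
\]
is called a \emph{rational extension} of the OU process. Its generator and symmetrizing weight are
\[
\mathcal L_R:=\frac12\partial^2-(x+R)\partial,
\qquad
\mu_R(x):=\exp\Big(-x^2-2\int_0^xR(y)\,\d y\Big).
\]
As in \cite{KY}, we regard $\mathcal L_R$ as an operator in $L_2(\r,\mu_R\,\d x)$, where it is essentially self-adjoint on $C_c^\infty(\r)$. Its eigenfunctions are thus the nonzero smooth solutions of $\mathcal L_R\phi=\lambda\phi$, $\lambda\in\r$, that belong to this space.

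\begin{definition}[\cite{KY}]\label{def:solvable}
The extension is \emph{solvable} if there are a function $w\not\equiv0$ and real polynomials $p_n$ of degree $n$ such that $wp_n$ is an eigenfunction of $\mathcal L_R$ for every sufficiently large $n$.
\end{definition}

The symbol $\k=(k_1,\dots,k_\ell)$ will stand for a strictly increasing, possibly empty, sequence of nonnegative integers, which we also treat as a set. We put
\[
H_\k:=\Wr[H_{k_1},\dots,H_{k_\ell}],\qquad
H_{\k,n}:=\Wr[H_{k_1},\dots,H_{k_\ell},H_n],
\]
where $\Wr$ is the Wronskian and $H_\varnothing=1$. If $0\notin\k$, we write $\k-1:=(k_1-1,\dots,k_\ell-1)$. A \emph{Krein--Adler sequence} is a nonempty sequence of positive integers that splits into disjoint pairs $\{j,j+1\}$. The following is the main theorem of \cite{KY}.

\begin{theorem}\label{thm:main}
A rational extension of the OU process is solvable precisely when $R\equiv0$ or
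\begin{equation}\label{eq:R}
R=\frac{H_\k'}{H_\k}-\frac{H_{\k-1}'}{H_{\k-1}}
\end{equation}
for some Krein--Adler sequence $\k$. For every such sequence $H_\k$ and $H_{\k-1}$ have no real zeros, so that \eqref{eq:R} does define a rational extension.
\end{theorem}

The proof in \cite{KY} reduces Theorem~\ref{thm:main} to the classification of solvable rational extensions of the harmonic oscillator by G\'omez-Ullate, Grandati and Milson \cite[Theorem~1.1]{GGM}. That classification has three stages. A Frobenius analysis at each complex pole shows that the potential has trivial monodromy. A theorem of Oblomkov \cite{Oblomkov}, which builds on work of Duistermaat and Gr\"unbaum \cite{DG}, then expresses the potential through a Wronskian $H_\k$. Finally, the theorem of Krein \cite{Krein} and Adler \cite{Adler} says when $H_\k$ has no real zeros. The more general Bochner-type theorem of Garc\'ia-Ferrero, G\'omez-Ullate and Milson \cite{GFGM} also proceeds through local analysis and an extension of Oblomkov's argument.

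We use none of these results. The first two stages are replaced by a direct proof of Theorem~\ref{thm:formal} below, and the Hermite case of the Krein--Adler theorem is proved in Lemma~\ref{lem:KA}. For $u\in\c(x)$ vanishing at infinity, set
\[
T_u:=\partial^2-2x\partial-u .
\]
We call $u$ \emph{formally solvable} if there is a positive function $v$ on a half-line $(x_0,\infty)$, with $v'/v$ rational and vanishing at infinity, such that for every large $n$ we have $T_u(vp_n)=\lambda_nvp_n$ for some monic polynomial $p_n$ of degree $n$ and some constant $\lambda_n$.

\begin{theorem}\label{thm:formal}
A function $u\in\c(x)$ vanishing at infinity is formally solvable if and only if it equals $u_\k:=-2(\log H_\k)''$ for some $\k$.
\end{theorem}

In substance this statement is contained in \cite{GGM,Oblomkov}; our contribution is the proof. We expand the map $2^{-n}H_n\mapsto vp_{N+n}$ as a series $\sum_m a_m\partial^m$. The eigenvalue equations force the degrees of the $a_m$ to decrease strictly. These degrees are bounded below, so the series terminates. Liouville's theorem and the substitution $x\mapsto\i x$ then produce the Wronskian.

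Several supporting ideas come from earlier work. Looking for an intertwining operator and using the invariance of its kernel is the strategy of \cite{Oblomkov} and \cite[Section~3]{GFGM}, although the operator is obtained there in a different way. Expansions of linear maps on polynomials in powers of $\partial$ are classical; see, for example, \cite{Sheffer}. The direct half of Lemma~\ref{lem:Crum} is due to Crum \cite{Crum}. The symmetry $x\mapsto\i x$ of Hermite Wronskians appears in \cite{Duran,FHV}. The norm formula \eqref{eq:norm} is known \cite{Duran,GGM}, and we take the term ``admissible'' from Dur\'an \cite{Duran}. The passage from $\mathcal L_R$ to $T_u$ and the use of a positive eigenfunction to recover $R$ follow \cite{KY}. An argument like the minimum principle in Lemma~\ref{lem:KA} is used there for fundamental solutions.

Apart from basic facts on linear differential equations and Liouville's theorem, we need only that $H_n$ has leading term $(2x)^n$, has the parity of $n$, and satisfies
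\[
T_0H_n=-2nH_n,\qquad H_n'=2nH_{n-1}.
\]

Section~\ref{sec:intertwining} treats intertwining operators and proves Theorem~\ref{thm:formal}, with no restriction on the location of the poles. In Section~\ref{sec:proofs} we return to the real line and prove Theorem~\ref{thm:main}.

\section{Intertwining operators}\label{sec:intertwining}

We start with two computations. Let $v$ be as in the definition of formal solvability; the choice $v=1$ is allowed. Every nonzero $f\in v\,\c(x)$ satisfies $f\sim Cx^d$ as $x\to+\infty$, with $C\neq0$ and $d$ real. We write $\deg f:=d$ and $\deg0:=-\infty$. Since $f'/f=d/x+O(x^{-2})$ is rational, we have $f''/f=O(x^{-2})$, and therefore
\begin{equation}\label{eq:degree}
\lim_{x\to+\infty}\frac{T_uf}{f}=-2\deg f .
\end{equation}
Also $\deg f'\leqslant\deg f-1$, with equality if $\deg f\neq0$.

Next, let $A=\sum_{m\geqslant0}a_m\partial^m$ and $a_{-1}:=0$. The product rule gives, for any constant $s$,
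\begin{equation}\label{eq:commutator}
T_uA-A(T_0-2s)=\sum_{m\geqslant0}\big[(T_u+2m+2s)a_m+2a_{m-1}'\big]\partial^m .
\end{equation}
The sum defining $A$ may be infinite, provided that we apply both sides only to polynomials. An operator of finite order is called \emph{monic} if its top coefficient is $1$.

The first lemma is the key step.

\begin{lemma}\label{lem:finite}
If $u$ is formally solvable, then there are an integer $s\geqslant0$ and a monic differential operator $S$ of order $s$, with rational coefficients, such that
\begin{equation}\label{eq:S}
T_uS=S(T_0-2s).
\end{equation}
\end{lemma}

\begin{proof}
Fix $N$ so large that $p_n$ exists for all $n\geqslant N$. Put $y_n:=vp_{N+n}$ for $n\geqslant0$ and $s:=\deg y_0$. By \eqref{eq:degree}, $T_uy_n=-2(s+n)y_n$. Hence the linear map
\[
S:\c[x]\to v\,\c[x],\qquad S(2^{-n}H_n):=y_n,
\]
satisfies \eqref{eq:S} on polynomials. Like any linear map between these spaces, it has a unique expansion $S=\sum_{m\geqslant0}a_m\partial^m$ with $a_m\in v\,\c[x]$. The coefficients are given by $a_0=y_0$ and
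\[
m!\,a_m=(Sx^m-x^my_0)-\sum_{0<j<m}a_j\,\partial^jx^m,\qquad m\geqslant1 .
\]
Since $2^{-n}H_n$ and $p_n$ are monic, $Sx^m$ and $x^my_0$ have the same leading term. By induction,
\begin{equation}\label{eq:strict}
\deg a_m<s+m,\qquad m\geqslant1 .
\end{equation}

Formula \eqref{eq:commutator} gives $(T_u+2m+2s)a_m=-2a_{m-1}'$. For $m\geqslant1$, \eqref{eq:degree} and \eqref{eq:strict} show that the left-hand side has the same degree as $a_m$. Thus
\begin{equation}\label{eq:descent}
\deg a_m=\deg a_{m-1}'\leqslant\deg a_{m-1}-1,\qquad m\geqslant1 .
\end{equation}
A nonzero element of $v\,\c[x]$ has degree at least $\deg v$, so there is a last nonzero coefficient $a_M$. By \eqref{eq:descent} with $m=M+1$, it is a constant. As $a_M\in v\,\c[x]$, the function $v$ is rational, and hence so is every $a_m$.

The degrees of $a_0,\dots,a_M$ decrease strictly from $s$ to $0$. All but the last are therefore nonzero, so each step in \eqref{eq:descent} with $m\leqslant M$ lowers the degree by exactly one. Hence $M=s$, and it remains to divide $S$ by $a_M$.
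\end{proof}

The second lemma describes the operators that satisfy \eqref{eq:S} with the opposite sign of the shift. For $\k$ of length $\ell$, define
\[
A_\k f:=\frac{\Wr[H_{k_1},\dots,H_{k_\ell},f]}{H_\k},
\qquad
\chi_\k(n):=\prod_{j=1}^\ell(n-k_j).
\]
Thus $A_\k$ is the unique monic operator of order $\ell$ that annihilates $H_{k_1},\dots,H_{k_\ell}$. Its coefficient of $\partial^{\ell-1}$ is $-H_\k'/H_\k$.

\begin{lemma}\label{lem:Crum}
Let $u\in\c(x)$ vanish at infinity, and let $A=\sum_m a_m\partial^m$ be monic of order $\ell$, with rational coefficients. Then
\begin{equation}\label{eq:A}
T_uA=A(T_0+2\ell)
\end{equation}
if and only if $A=A_\k$ and $u=u_\k$ for some $\k$ of length $\ell$. In that case $\deg a_m\leqslant m-\ell$ for all $m$.
\end{lemma}

\begin{proof}
By \eqref{eq:commutator}, the operator $E:=T_uA-A(T_0+2\ell)$ has order at most $\ell$, and its coefficient of $\partial^\ell$ is $2a_{\ell-1}'-u$. For $A=A_\k$ this coefficient is $u_\k-u$. So if also $u=u_\k$, then $E$ has order less than $\ell$ and annihilates $H_{k_1},\dots,H_{k_\ell}$, whence $E=0$.

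Conversely, suppose that $E=0$, so that $(T_u+2m-2\ell)a_m=-2a_{m-1}'$. Choose $m$ to maximize $\deg a_m-m$. Then $\deg a_{m-1}'<\deg a_m$, and \eqref{eq:degree} forces $\deg a_m=m-\ell$. This proves that $\deg a_m\leqslant m-\ell$ for every $m$.

Let $V$ be the $\ell$-dimensional space of solutions of $Af=0$ in a complex disc free of poles. By \eqref{eq:A}, $T_0$ maps $V$ into itself. Hence every $f\in V$ satisfies $P(T_0)f=0$, where $P$ is the characteristic polynomial of $T_0|_V$. This is a monic linear equation with polynomial coefficients, so $f$ extends to an entire function. By the bound on $\deg a_m$, the vector $F:=(f,xf',\dots,x^{\ell-1}f^{(\ell-1)})$ satisfies $|xF'|\leqslant C|F|$ outside a large disc. Integration along rays gives $F=O(|x|^C)$, so $f$ is a polynomial by Liouville's theorem.

The operator $T_0$ is diagonal in the basis $\{H_n\}$ and has distinct eigenvalues. Its invariant subspace $V$ is therefore spanned by Hermite polynomials. Thus $A=A_\k$ for some $\k$, and the coefficient of $\partial^\ell$ in $E$ gives $u=u_\k$.
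\end{proof}

We record two consequences. For $n\notin\k$, the function $A_\k H_n=H_{\k,n}/H_\k$ satisfies
\begin{equation}\label{eq:eigen}
T_{u_\k}A_\k H_n=2(\ell-n)A_\k H_n,
\qquad
A_\k H_n\sim\chi_\k(n)\,x^{-\ell}H_n\quad(x\to\infty).
\end{equation}
The first relation is immediate from \eqref{eq:A}. For the second, the bound on $\deg a_m$ shows that $\lim_{x\to\infty}x^\ell A_\k H_n/H_n$ is a monic polynomial in $n$ of degree $\ell$. It vanishes on $\k$, so it equals $\chi_\k(n)$. In particular,
\begin{equation}\label{eq:degH}
\deg H_{\k,n}=\deg H_\k+n-\ell,\qquad n\notin\k .
\end{equation}

\vspace{0.25cm}
\noindent
\textbf{Proof of Theorem~\ref{thm:formal}.}
By \eqref{eq:eigen} and \eqref{eq:degH}, each $u_\k$ is formally solvable, with $v=1/H_\k$.

Now let $u$ be formally solvable, and put $u^*(x):=-u(\i x)$. Conjugation by the map $f(x)\mapsto e^{x^2}f(\i x)$ acts on differential operators through the substitutions
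\[
x\mapsto\i x,\qquad \partial\mapsto\i(2x-\partial).
\]
It sends $T_u$ to $2-T_{u^*}$ and $T_0$ to $2-T_0$. It sends the operator $S$ of Lemma~\ref{lem:finite} to $(-\i)^sA$, where $A$ is monic of order $s$ with rational coefficients. Relation \eqref{eq:S} becomes $T_{u^*}A=A(T_0+2s)$. By Lemma~\ref{lem:Crum}, $u^*=u_{\boldsymbol j}$ for some sequence $\boldsymbol j$.

In particular, $u^*$ is formally solvable, so we may repeat the argument with $u^*$ in place of $u$. This gives $u(-x)=u^{**}(x)=u_\k(x)$ for some $\k$. The polynomial $H_\k$ is even or odd, so $u_\k$ is even and $u=u_\k$.
\qed

\vspace{0.25cm}
As an illustration, take $u=-2(\log(2x^2+1))''$ and $y_0=(2x^3+3x)/(2x^2+1)$. Lemma~\ref{lem:finite} gives $S=\partial-2x-4x/(2x^2+1)$, which the conjugation turns into $-\i(\partial-H_2'/H_2)$. Thus $u^*=u_{(2)}$, and the second round returns $u=u_{(1,2)}$.

\section{Proofs on the real line}\label{sec:proofs}

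Call $\k$ \emph{admissible} if $\chi_\k(n)\geqslant0$ for all $n\in\z_{\geqslant0}$. Equivalently, each $n\in\z_{\geqslant0}\setminus\k$ lies below an even number of elements of $\k$. The admissible sequences not containing $0$ are thus the Krein--Adler sequences and the empty sequence. If $\k$ is one of these, then $\k-1$ is admissible as well. Expanding the Wronskian along its last column, we also find
\begin{equation}\label{eq:shift}
H_{\k,0}=(-2)^\ell k_1\cdots k_\ell\,H_{\k-1}\qquad\text{whenever }0\notin\k .
\end{equation}

\begin{lemma}[Krein, Adler]\label{lem:KA}
The polynomial $H_\k$ has no real zeros if and only if $\k$ is admissible.
\end{lemma}

\begin{proof}
Suppose that $H_\k$ has no real zeros, and let $n\notin\k$. The formal adjoint of $A:=A_\k=\sum_m a_m\partial^m$ with respect to $e^{-x^2}\d x$ is $A^\dagger=\sum_m(2x-\partial)^m\circ a_m$. Both $T_0$ and $T_{u_\k}$ are formally self-adjoint, so \eqref{eq:A} and its adjoint show that $A^\dagger A$ commutes with $T_0$. Hence
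\[
f:=A^\dagger AH_n-2^\ell\chi_\k(n)H_n
\]
is a rational solution of $T_0f=-2nf$. Since $A^\dagger y\sim(2x)^\ell y$ for every nonzero rational $y$, formula \eqref{eq:eigen} gives $\deg f<n$. By \eqref{eq:degree}, $f=0$. Integrating by parts, we obtain
\begin{equation}\label{eq:norm}
\int_\r(AH_n)^2e^{-x^2}\d x=2^\ell\chi_\k(n)\int_\r H_n^2e^{-x^2}\d x .
\end{equation}
Therefore $\chi_\k(n)>0$, and $\k$ is admissible.

For the converse we use induction on $\deg H_\k$. Let $\k$ be admissible, with $H_\k$ nonconstant; then $\k\neq(0,1,\dots,\ell-1)$. Let $m<n$ be the two smallest elements of $\z_{\geqslant0}\setminus\k$. The sequences $\k_1:=\k\cup\{m\}$ and $\k_2:=\k\cup\{m,n\}$ are again admissible. Exactly $\ell-m$ elements of $\k$ exceed $m$, so $\ell-m$ is positive and even. Since $n\leqslant\ell+1$, formula \eqref{eq:degH} gives
\[
\deg H_{\k_2}\leqslant\deg H_{\k_1}=\deg H_\k-(\ell-m).
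\]
By induction, $H_{\k_1}$ and $H_{\k_2}$ have no real zeros. Their degrees are therefore even, and so is $\deg H_\k$.

Put $y:=H_{\k_1}/H_\k$ and $b:=y'/y$, so that $u_{\k_1}=u_\k-2b'$. By \eqref{eq:eigen},
\[
b'+b(b-2x)-u_\k=2(\ell-m).
\]
Replacing $b$ by $2x-b$ and $u_\k$ by $u_{\k_1}$ increases the left-hand side by $2$. This means that $\rho:=e^{x^2}/y$ satisfies $T_{u_{\k_1}}\rho=2(\ell+1-m)\rho$. Again by \eqref{eq:eigen}, $\phi:=H_{\k_2}/H_{\k_1}$ satisfies $T_{u_{\k_1}}\phi=2(\ell+1-n)\phi$. Consequently, $f:=\pm\rho/\phi=\pm e^{x^2}H_\k/H_{\k_2}$ solves
\[
f''+2(\phi'/\phi-x)f'=2(n-m)f,
\]
an equation with smooth coefficients on $\r$. The degrees being even, we can choose the sign so that $f\to+\infty$ at both ends of $\r$. At a global minimum we have $f'=0$ and $f''\geqslant0$, so $f\geqslant0$ there. Equality would give $f\equiv0$ by uniqueness for the initial value problem. Thus $f>0$ on $\r$, and $H_\k$ has no real zeros.
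\end{proof}

\vspace{0.25cm}
\noindent
\textbf{Proof of Theorem~\ref{thm:main}.}
The last assertion of the theorem follows from Lemma~\ref{lem:KA}. We include the case $R\equiv0$ in \eqref{eq:R} by allowing $\k=\varnothing$.

For any rational extension, put $g(x):=\exp(-\int_0^xR(y)\,\d y)$, so that $\mu_R=g^2e^{-x^2}$. Write
\[
T_0g/g=2xR+R^2-R'=u+c,
\]
where $c$ is a constant and $u$ is rational, vanishes at infinity and has no real poles. Then
\begin{equation}\label{eq:gauge}
T_ug=cg,\qquad 2\mathcal L_R=g^{-1}(T_u-c)\,g .
\end{equation}

Suppose first that \eqref{eq:R} holds. Then $g$ is proportional to $H_{\k-1}/H_\k$, and hence to $A_\k1$ by \eqref{eq:shift}. By \eqref{eq:eigen}, $u=u_\k$ and $c=2\ell$. It now follows from \eqref{eq:eigen} and \eqref{eq:gauge} that
\[
\mathcal L_R\frac{H_{\k,n}}{H_{\k-1}}=-n\frac{H_{\k,n}}{H_{\k-1}},\qquad n\notin\k .
\]
These rational functions have no real poles, so they lie in $L_2(\r,\mu_R\,\d x)$. By \eqref{eq:degH}, their numerators have every sufficiently large degree. The extension is therefore solvable, with $w=1/H_{\k-1}$.

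Conversely, suppose that the extension is solvable. We may take $w$ real and the $p_n$ monic. Put $v:=gw$. By \eqref{eq:gauge}, for all $n\geqslant N$, say, $y_n:=vp_n$ is a nonzero smooth solution of $T_uy_n=\lambda_ny_n$ that lies in $L_2(\r,e^{-x^2}\d x)$.

We check that $u$ is formally solvable. For large $x$ the function $v=y_N/p_N$ is smooth, and it does not vanish identically on any interval. The equations for $y_N$ and $y_{N+1}$ give
\[
\big(e^{-x^2}v^2\Wr[p_N,p_{N+1}]\big)'=(\lambda_{N+1}-\lambda_N)\,e^{-x^2}v^2p_Np_{N+1}.
\]
This is a first-order linear equation for $v^2$ with rational coefficients. So for large $x$ the function $v$ has constant sign, which we may take positive, and $v'/v$ is rational. Then $b:=y_N'/y_N$ is rational too, and
\[
b'+b(b-2x)=u+\lambda_N=O(1),\qquad x\to\infty .
\]
This forces $\deg b\leqslant1$, and hence $b(b-2x)=O(1)$. The two factors differ by $2x$, so one of them is $O(1/x)$. If $b=2x+O(1/x)$, then $|y_N|\geqslant x^{-C}e^{x^2}$ for large $x$, contrary to $y_N\in L_2(\r,e^{-x^2}\d x)$. Thus $b$ vanishes at infinity, and so does $v'/v=b-p_N'/p_N$, as required.

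By Theorem~\ref{thm:formal}, $u=u_\k$ for some $\k$. Take $\k$ as short as possible. Then $0\notin\k$, since otherwise \eqref{eq:shift} would give a shorter sequence with the same $u_\k$. Every zero of $H_\k$ is a pole of $u$, so $H_\k$ has no real zeros. By Lemma~\ref{lem:KA}, $\k$ is empty or a Krein--Adler sequence, and $H_{\k-1}$ has no real zeros either.

It remains to identify $R$. The function $y:=H_{\k-1}/H_\k$ has constant sign on $\r$, and $T_uy=2\ell y$ by \eqref{eq:eigen} and \eqref{eq:shift}. Together with \eqref{eq:gauge}, this gives
\[
\big(e^{-x^2}\Wr[g,y]\big)'=(2\ell-c)\,e^{-x^2}gy .
\]
Hence $e^{-x^2}\Wr[g,y]$ is monotone. It tends to zero at both ends of $\r$, because $g$, $y$ and their derivatives grow at most polynomially. So it vanishes identically, and $R=-g'/g=-y'/y$, which is \eqref{eq:R}.
\qed

\end{document}
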